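# Gauges and parametrizations in Einstein gravity: arbitrary backgrounds and duality at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute in closed form the off-shell one-loop logarithmic divergences of four-dimensional Einstein gravity with a cosmological constant. The background is arbitrary, the gauge has two parameters, and the ultralocal parametrization of the graviton is the most general one, with four. No parametrization removes the gauge dependence, and no two parametrizations have the same divergences in all gauges. We then determine the range of validity of the $\mathbf Z_2$ duality between the densitized metric and the densitized inverse metric. At one loop it holds for every action and in every dimension when the traceless part of the field equations is satisfied. On general backgrounds the Einstein divergences respect it in exactly one gauge. We compute its violation by the leading two-loop divergence in flat space, and show that it fails at two loops in the exceptional gauge as well.

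## 1 Introduction

On a solution of the field equations, the one-loop effective action does not depend on the gauge or on the variable chosen to describe the graviton. Off shell it depends on both. Since beta functions are usually extracted off shell, one wants to know this dependence, and whether some choice reduces it.

Ohta, Percacci and Pereira [1] studied the question on maximally symmetric backgrounds. They used two gauge parameters $a,b$ and two parameters $\omega,m$ for the quantum field. The values $\omega=0,\frac12,1$ give the linear split of the densitized metric, the exponential split, and the linear split of the densitized inverse metric, while $m$ fixes the density weight. For $\omega=\frac12$ and $b\to\pm\infty$ they found that all dependence on $a$, $m$ and the cosmological constant disappears. They also found invariance under the duality
$$(\omega,m)\to\left(1-\omega,\,-m-\tfrac2d\right).\tag{1.1}$$
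The duality was later extended to higher-derivative and $f(R,R_{\mu\nu}^2)$ theories, at one loop and on Einstein backgrounds [2].

On arbitrary backgrounds, the classic calculations [3, 4] have been generalized in two directions. Kalmykov, Kazakov, Pronin and Stepanyantz [5] used computer algebra to treat all gauges, for $\omega=0$ and $\omega=1$. Gonçalves, de Paula Netto and Shapiro [6] treated all parametrizations, in the minimal gauge. Recent work adds scalar matter in the linear split [7], or studies the gauge dependence of flow equations [8]. To our knowledge, the result with gauge, parametrization and background all general has not been given, and the duality has not been tested beyond one loop.

Here we address both problems. The one-loop method combines the York decomposition, as used in [9], with an expansion in the field equations based on the Ward identity, an idea taken from Barvinsky and Vilkovisky [10]. On a suitable product background the calculation can be done by hand.

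Section 2 introduces the parametrizations, and sections 3 and 4 contain the one-loop calculation. Section 5 gives the result and its consequences. Section 6 treats the duality, and section 7 concludes. The two-loop integrals and the comparison with earlier work are in the appendices.

## 2 Parametrization of the fluctuations

We use matrix notation and move indices with the background metric $\bar g$. The symmetric traceless part of a matrix $X$ is $X^\circ$. Write
$$g=\bar g\,e^{U+\Phi},\qquad \operatorname{tr}U=0 .$$
The quantum field is $h=u+\phi\,\bar g$, with $u$ traceless.

Consider any covariant ultralocal parametrization with invertible linear part. After constant rescalings of $u$ and $\phi$ it takes the form
$$U=u-\frac s2(u^2)^\circ-r\,\phi u+O(h^3),\qquad \Phi=\phi-\frac p2\phi^2-\frac q{2d}\operatorname{tr}u^2+O(h^3),\tag{2.1}$$
since there are only four quadratic covariants [6, 11]. The exponential split has $s=r=p=q=0$, and the ordinary linear split has $s=r=p=q=1$.

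The family of [1] can be written to all orders as
$$g=\bar g f(\det f)^m,\qquad f=(1+s\hat h)^{1/s},\qquad s=1-2\omega .$$
Put $M=1+dm\ne0$, $u=\hat h^\circ$ and $\phi=M\operatorname{tr}\hat h/d$. Then $\log f=U+\Phi/M$, which gives
$$u=\frac1s\,e^{p\Phi}(e^{sU})^\circ,\qquad \phi=\frac1p\left(e^{p\Phi}\,\frac{\operatorname{tr}e^{sU}}d-1\right),\qquad r=p=\frac sM,\quad q=sM .\tag{2.2}$$
The map (1.1) reverses the signs of $s$ and $M$. In these variables the duality is therefore
$$s\to-s\quad\text{at fixed } r,p,q .\tag{2.3}$$

## 3 One-loop Einstein gravity

### 3.1 Expansion of the action

The Euclidean action is $S=Z_N\int\sqrt g\,(2\Lambda-R)$ with $Z_N=1/16\pi G$, and we set $Z_N=1$. Curvatures, derivatives and volume elements now refer to the background. The first variation is $\int E^{\mu\nu}\delta g_{\mu\nu}$, where
$$E_{\mu\nu}=P_{\mu\nu}+e\,\bar g_{\mu\nu},\qquad P_{\mu\nu}=R_{\mu\nu}-\frac Rd\bar g_{\mu\nu},\qquad e=\Lambda-\frac{d-2}{2d}R .$$

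Write (2.1) as $g=\bar g+h+\frac12B(h,h)+\dots$. The quadratic action is $\frac12H(h,h)$ with $H=H_{\rm lin}+\int E\cdot B$, where $H_{\rm lin}$ is the Hessian of the linear split. With $\alpha=1-s$ and $\beta=1-r$,
$$E\cdot B(h,h)=\alpha\operatorname{tr}(Pu^2)+2\beta\,\phi\operatorname{tr}(Pu)+e\left[(1-q)\operatorname{tr}u^2+d(1-p)\phi^2\right].\tag{3.1}$$
From here on $d=4$ unless stated otherwise. Denoting the Lichnerowicz Laplacian by $\Delta$, the standard Hessian is
$$H_{\rm lin}=\int\left[\tfrac12u(\Delta-2\Lambda)u-2\phi(\Delta-2\Lambda)\phi-(\nabla\!\cdot u-\nabla\phi)^2-2\operatorname{tr}(Pu^2)\right].\tag{3.2}$$

Let $K\xi=\mathcal L_\xi\bar g=u_\xi+\frac12\theta\bar g$, where $\theta=\nabla\!\cdot\xi$. Varying the identity $\int E\cdot\mathcal L_\xi g=0$ gives the Ward identity
$$H(K\xi,h)=\int E\cdot\left[B(K\xi,h)-\mathcal L_\xi h\right].\tag{3.3}$$

### 3.2 Gauge fixing and ghosts

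In our variables the gauge-fixing term of [1] is
$$S_{GF}=\frac1{2a}\int F^2,\qquad F=\nabla\!\cdot u-b\nabla\phi,\qquad b\neq3 .$$
We shall use the abbreviations
$$\gamma=\frac2{3-b},\qquad w=b\gamma=3\gamma-2,\qquad z=a\gamma^2-\frac{w^2}3 .$$
The Feynman–de Donder gauge is $a=\gamma=1$. The unimodular gauge $b\to\pm\infty$ is the limit $\gamma\to0$.

Let $\Pi_T$ and $\Pi_L$ project on transverse and longitudinal vectors. The ghost operator is
$$Q=FK=-(L-2\,\mathrm{Ric}),\qquad L=\Delta\left(\Pi_T+\gamma^{-1}\Pi_L\right).$$

### 3.3 York decomposition

Decompose $h=t+K\xi+\psi\bar g$, with $t$ transverse and traceless. The Jacobian $J$ contains none of the six parameters. Finite sets of zero modes do not affect local divergences and are ignored.

Since $F=Q\xi-b\nabla\psi$, we can integrate over $F$ in place of $\xi$. This cancels the ghost determinant and leaves
$$e^{-\Gamma_1}=J\int[dt\,d\psi\,dF]\,\exp\left(-\tfrac12H(h,h)-\tfrac1{2a}\int F^2\right),\qquad \xi=Q^{-1}(F+b\nabla\psi).\tag{3.4}$$

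## 4 One-loop divergences

The quartic and quadratic divergences are at most linear in curvature, so maximally symmetric backgrounds already determine them. We write the logarithmic divergence as
$$\Gamma_1^{\rm div}=-\frac{\log (k_{UV}/k_0)}{16\pi^2}\int\mathcal B .$$
By locality and covariance, up to a total derivative,
$$\mathcal B=\frac{53}{45}E_4-\frac{29}{40}R^2+c_1\,eR+c_2\,e^2+c_3\,|P|^2 .\tag{4.1}$$
Here $E_4=R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2$ and $|P|^2=P_{\mu\nu}P^{\mu\nu}$. The first two terms are the known on-shell result [12]. The $c_i$ do not depend on the background, so each can be computed wherever is convenient.

### 4.1 Einstein backgrounds

For $P=0$, equations (3.1)–(3.3) give
$$H=\int\left[\tfrac12t\left(\Delta-\tfrac R2\right)t-\psi(3\Delta-R)\psi-qe\operatorname{tr}u^2+4(2-p)e\,\phi^2\right].$$
With $\xi=\xi_T+\nabla\sigma$ we have $\psi=\phi+\frac12\Delta\sigma$ and
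$$\int\operatorname{tr}u^2=\int\left[t^2+2\xi_T\left(\Delta-\tfrac R2\right)\xi_T+\sigma\Delta(3\Delta-R)\sigma\right],$$
$$F=-\left(\Delta-\tfrac R2\right)\xi_T-\nabla\left[\tfrac12(3\Delta-R)\sigma+b\phi\right].$$
The factors of the determinant that depend on $e$ are thus $\Delta-\frac R2-2qe$ for $t$, $\Delta-\frac R2-2aqe$ for $\xi_T$, and
$$\left[(3-a)\Delta-R-4aqe\right]\left[(b^2-3a)\Delta+aR+4a(2-p)e\right]-(a-b)^2\Delta(3\Delta-R)$$
for the scalars. The last expression equals $-a(3-b)^2(\Delta-\mu_+)(\Delta-\mu_-)$, where
$$\mu_++\mu_-=\gamma R+eY,\qquad \mu_+\mu_-=\tfrac14\gamma^2(R+4aqe)\big(R+4(2-p)e\big),$$
$$Y=\gamma^2\left[(2-p)(3-a)+3aq\right]-qw^2 .\tag{4.2}$$

The $\mu$-dependent contribution of a factor $\Delta-\mu$ to $\mathcal B$ is $\mu b_2+\frac12\mu^2b_0$. The heat kernel coefficients $(b_0,b_2)$ for spin two, one and zero are $(5,-\frac{25}6R)$, $(3,-\frac12R)$ and $(1,\frac16R)$. Adding the contributions gives
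$$c_1=\left(2a-\tfrac{10}3\right)q+\left(\gamma+\tfrac16\right)Y-\gamma^2(aq+2-p),$$
$$c_2=(10+6a^2)q^2+\tfrac12Y^2-4\gamma^2aq(2-p).\tag{4.3}$$

### 4.2 A background that is not Einstein

To find $c_3$, take $\Lambda=0$ and the product $S^2\times H^2$ with Gaussian curvatures $\kappa$ and $-\kappa$. Then $R=e=0$, $\nabla P=0$ and $|P|^2=4\kappa^2$. Let $D=\kappa(\Delta_{S^2}-\Delta_{H^2})$. This operator commutes with the gradient and with $\Delta$.

The Ward identity becomes
$$H(K\xi,h)=\int\left[\left(1+\tfrac\beta2\right)\theta\operatorname{tr}(Pu)-2P^{\mu\nu}h_{\mu\rho}\nabla_\nu\xi^\rho+\alpha\operatorname{tr}(Puu_\xi)+\beta\phi\operatorname{tr}(Pu_\xi)\right].$$
For $h=K\xi$ it contains the four integrals
$$\int P^{\mu\nu}\nabla_\mu\xi_\rho\nabla_\nu\xi^\rho=\int\xi(D-P^2)\xi,\qquad \int P^{\mu\nu}\nabla_\rho\xi_\mu\nabla^\rho\xi_\nu=\int\xi(P\Delta-P^2)\xi,$$
$$\int P^{\mu\nu}\nabla_\rho\xi_\mu\nabla_\nu\xi^\rho=\int\xi(P\Pi_L\Delta-P^2)\xi,\qquad\int\theta\,\nabla\!\cdot(P\xi)=\int\xi P\Pi_L\Delta\xi,$$
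with coefficients $\alpha-2$, $\alpha$, $2\alpha-2$ and $2-2\alpha+2\beta$ respectively.

Set $\tau=1+\frac12(\beta-\alpha)$ and $\lambda=\alpha-r$. Including the terms with $t$ and $\psi$, we obtain $H(h,h)=H(t,t)-3\int\psi\Delta\psi+V$, where
$$V=\int\left[2(\beta\psi+\tau\theta)\operatorname{tr}(Pt)+2(\alpha-2)P^{\mu\nu}t_{\mu\rho}\nabla_\nu\xi^\rho-4r\,\psi\nabla\!\cdot(P\xi)+\xi W\xi\right],$$
$$W=(\alpha-2)D+\alpha P\Delta+\beta\{P,\Pi_L\Delta\}+4(1-\alpha)P^2 .$$

We expand (3.4) in $V$. Only the first two orders diverge. Measuring logarithmic divergences in units of that of the scalar trace $|P|^2\operatorname{Tr}\Delta^{-2}$,
$$c_3=f_0(\alpha)-\langle V\rangle+\tfrac14\langle V^2\rangle_{\rm conn}.\tag{4.4}$$
The term $f_0$ collects the contributions of $J$ and of the unperturbed integral. It can depend only on $\alpha$, through $H(t,t)$.

The covariances are $\langle FF\rangle=a$ and $\langle\psi\psi\rangle=-\frac13\Delta^{-1}$. Since $\xi=-(L-2P)^{-1}(F+b\nabla\psi)$, to the required order
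$$\langle\xi\xi\rangle=C+2(L^{-1}PC+CPL^{-1}),\qquad C=(a\Pi_T+z\Pi_L)\Delta^{-2},$$
$$\langle\xi\psi\rangle=\tfrac w3(1+2L^{-1}P)\nabla\Delta^{-2}.$$

Traces with one factor of $P$ or $D$ need the heat kernel to first order in curvature. With separate proper times for the two surfaces, the scalar kernel on the diagonal is
$$\frac{1+\kappa(t_1-t_2)/3}{16\pi^2t_1t_2}.$$
For vectors tangent to $S^2$ or to $H^2$ it is multiplied by $1-\kappa t_1$ or $1+\kappa t_2$. An insertion of $D$ acts as $-\kappa(\partial_{t_1}-\partial_{t_2})$, and longitudinal traces reduce to scalar ones. Hence
$$\operatorname{Tr}\frac{D\Pi_L}{\Delta^2}=\operatorname{Tr}\frac{P\Pi_L}{\Delta}=-\frac16,\qquad\operatorname{Tr}\frac{D\Pi_T}{\Delta^2}=\frac12,\qquad\operatorname{Tr}\frac{P\Pi_T}{\Delta}=-\frac56 .$$

Traces with two such factors can be evaluated in flat space. Let $n$ be the direction of the momentum $k$, and define
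$$\nabla_\mu\xi_\nu=n_\mu\eta_\nu+n_\mu n_\nu\theta,\qquad\rho=nPn,\qquad j=\Pi_TPn,\qquad P_T=\Pi_TP\Pi_T,$$
with $\eta$ transverse. The part of $V$ linear in $P$ has the integrand
$$2(\beta\psi+\tau\theta)\operatorname{tr}(Pt)+2(\alpha-2)\,jt\eta+\eta\left[(\alpha-2)\rho+\alpha P_T\right]\eta+2\,j\!\cdot\!\eta\left[(\lambda+1)\theta-2r\psi\right]+2\rho\,\theta(\lambda\theta-2r\psi).$$
In units of $1/k^2$ the covariances are
$$\langle tt\rangle=2\Pi_2,\quad\langle\eta\eta\rangle=a\Pi_T,\quad\langle\theta\theta\rangle=z,\quad\langle\theta\psi\rangle=-\tfrac w3,\quad\langle\psi\psi\rangle=-\tfrac13 .$$
Here $\Pi_2$ is the spin-two projector, whose partial trace is $\frac53\Pi_T$. We have $\operatorname{tr}P_T=-\rho$. The angular averages of $\rho^2$, $j^2$, $\operatorname{tr}P_T^2$ and $P\Pi_2P$ are $\frac1{12}$, $\frac16$, $\frac7{12}$ and $\frac59$ times $|P|^2$.

Wick's theorem now gives all the remaining terms of (4.4):

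| Term | Contribution to $c_3$ |
|---|---|
| $-\operatorname{Tr}WC$ | $-a(2-\frac{10}3\alpha)-\frac13z(3-4\alpha+r)$ |
| $-4\operatorname{Tr}WL^{-1}PC$ | $-\frac23[a(3\alpha+1)+(\lambda+1)(z+a\gamma)+\lambda\gamma z]$ |
| $4r\langle\psi\nabla\!\cdot(P\xi)\rangle$ | $-\frac29rw(1+\gamma)$ |
| loop of $t$ and a scalar | $\frac{10}9(\tau^2z-\frac23\beta\tau w-\frac13\beta^2)$ |
| loop of $t$ and $\eta$ | $\frac59a(\alpha-2)^2$ |
| loop of two $\eta$ | $\frac16a^2(2\alpha^2-2\alpha+3)$ |
| loop of $\eta$ and a scalar | $\frac16a[(\lambda+1)^2z+\frac43r(\lambda+1)w-\frac43r^2]$ |
| loop of two scalars | $\frac16\lambda^2z^2+\frac29r\lambda wz-\frac19r^2z+\frac1{27}r^2w^2$ |

We fix $f_0$ in the gauge $a=\gamma=1$, where the operator is minimal. On $u$ it is $-\nabla^2-2\,\mathrm{Riem}+2(\alpha-1)\hat P$, with $u\hat Pu=\operatorname{tr}(Pu^2)$. The parameters enter $\mathcal B$ only through half the trace of the squared potential.

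Since $\operatorname{tr}\hat P^2=-\operatorname{tr}(\hat P\,\mathrm{Riem})=|P|^2$, the $\alpha$-dependence of $c_3$ is $2\alpha^2$. The mixing of $u$ with $\phi$ adds $-\beta^2$. The value at $\alpha=\beta=0$ is $\frac7{10}$ [3], so
$$c_3\big|_{a=\gamma=1}=\tfrac7{10}+2\alpha^2-\beta^2,\tag{4.5}$$
as in [6]. In the same gauge the table sums to $\frac{34}{27}\alpha^2-\frac{65}{27}\alpha-\beta^2-\frac{23}{54}$. Therefore
$$f_0=\tfrac{20}{27}\alpha^2+\tfrac{65}{27}\alpha+\tfrac{152}{135}.$$
The cancellation of $\beta$ in this difference is a first check on the table.

## 5 Results

Put $A=a-3$ and recall that $\alpha=1-s$. The sum (4.4) is
$$\boxed{c_3=\ell_0+\ell_1\alpha+\ell_2\alpha^2+(\ell_3+\ell_4\alpha)\,r+\ell_5r^2}\tag{5.1}$$
with
$$\begin{aligned}
\ell_0&=\tfrac16A^2(\gamma^2+3)+\tfrac13A(4\gamma^2+7)+\tfrac{131}{30},\\
\ell_1&=\tfrac13\left[A^2(\gamma^2-1)-2A(\gamma^3-\gamma+5)-8\gamma^2-12\right],\\
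\ell_2&=\tfrac16A^2(\gamma^4+\gamma^2+2)+\tfrac13\left[A(4\gamma^3+\gamma^2+2\gamma+7)+8\gamma^2+4\gamma+14\right],\\
\ell_3&=-\tfrac13\gamma\left[A^2\gamma-A\gamma(2\gamma-7)-6\gamma+6\right],\\
\ell_4&=-\tfrac13\gamma\,(\gamma A+2)\left[(\gamma^2+1)A+4\gamma\right],\\
\ell_5&=\tfrac16\gamma^2\left[A^2(\gamma^2+1)+4A(\gamma+1)+2\right].
\end{aligned}$$
Equations (4.1)–(4.3) and (5.1) give the logarithmic divergence on any background, as a function of all six parameters. Einstein backgrounds see only $p$ and $q$, while $c_3$ depends only on $s$ and $r$.

### 5.1 Fixing the exponential parametrization

For $s=r=p=q=0$,
$$c_1=-2\gamma^2\left[1+A\left(\gamma+\tfrac16\right)\right],\qquad c_2=2\gamma^4A^2,$$
$$c_3=\tfrac16A^2(\gamma^2+1)(\gamma^2+3)+\tfrac13A(2\gamma^3+5\gamma^2+4\gamma+4)+\tfrac43\gamma+\tfrac{151}{30}.$$
In the unimodular gauge this reduces to
$$\mathcal B=\frac{53}{45}E_4-\frac{29}{40}R^2+\left(\frac{a^2}2-\frac{5a}3+\frac{83}{15}\right)|P|^2 .$$
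The independence of $m$ and $\Lambda$ found in [1] thus holds on every background. The independence of $a$ holds only on Einstein backgrounds.

No other choice removes $a$. From the last three rows of the table, the coefficient of $a^2$ in $c_3$ is
$$\tfrac16\left[2s^2-2s+3+\gamma^2(2-s-r)^2+\gamma^4(1-s-r)^2\right]\ \ge\ \tfrac5{12}$$
for every real ultralocal parametrization and every $b$.

### 5.2 Varying the gauge

The divergences, as functions of the gauge, determine the parametrization. At $\gamma=0$, the terms of $c_3$ of order $A^2$ and $A^0$ give $\alpha^2-\alpha$ and $7\alpha^2-6\alpha$, hence $s$. Also at $\gamma=0$, $c_1=2q(a-2)$ gives $q$. At $A=0$, the term of $c_3$ linear in $\gamma$ is $(\frac43\alpha^2-2r)\gamma$, and $p$ enters $c_1$ only as $\gamma^2p$. These give $r$ and $p$.

It follows that no nontrivial transformation of $(s,r,p,q)$ preserves the divergences in all gauges.

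## 6 Duality

### 6.1 One loop

Consider any diffeomorphism-invariant metric action in any dimension, with a gauge condition linear in $u$ and $\phi$. Equation (3.1) remains valid if $P$ is replaced by $E^\circ$ and $e$ by $\operatorname{tr}E/d$. The gauge-fixing term and the one-loop ghost operator do not contain $s$. The whole dependence on $s$ is therefore the term $-s\int\operatorname{tr}(E^\circ u^2)$ in the Hessian.

Hence *the one-loop effective action, including its finite part, is duality invariant whenever $E^\circ=0$*. This contains the duality results of [1, 2]. It also covers every action on a maximally symmetric background, whatever its dependence on the Riemann tensor and its derivatives.

For Einstein gravity on a general background, (5.1) gives
$$c_3(s)-c_3(-s)=-2s\,(\ell_1+2\ell_2+r\ell_4).\tag{6.1}$$
In the Feynman–de Donder gauge this equals $-8s$. Special cases of (6.1) are implicit in the formulas of [5, 6].

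Fix $s\neq0$. The difference vanishes for two values of $m$, and then for all, only if $\ell_4=\ell_1+2\ell_2=0$. With $\Xi=(\gamma^2+1)A+4\gamma$,
$$3\ell_4=-\gamma(\gamma A+2)\,\Xi,\qquad3(\ell_1+2\ell_2)=\Xi\,(\Xi-2\gamma+2)+2A+16 .$$
There are three ways for the first expression to vanish.

- If $\gamma=0$, the second is $A^2+4A+16>0$.
- If $\Xi=0$, then $|A|\le2$ and the second is $2A+16>0$.
- If $\gamma A=-2$, which means $a=b$, the second is $(A^3+4A^2+12A-8)/A$. The cubic is strictly increasing and has one real root.

So *the one-loop divergences are duality invariant on all backgrounds in exactly one gauge*:
$$a=b=a_*,\qquad a_*^3-5a_*^2+15a_*-35=0,\qquad a_*\approx3.55 .\tag{6.2}$$

### 6.2 Two loops

We now take flat space with $\Lambda\ne0$. This background is maximally symmetric and off shell, and the one-loop duality holds on it. We use the exact parametrizations (2.2), the gauge $a=b=1$, and dimensional regularization with $d=4-2\epsilon$.

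Write the sum of the irreducible two-loop vacuum graphs as
$$\Gamma_2=\frac1{Z_N}\int d^4x\,\frac{\mathcal D}{(16\pi^2\epsilon)^2}+O(1/\epsilon).$$
After the usual subtraction of subdivergences, $\mathcal D$ is also the coefficient of the leading double logarithm, so it is scheme independent. To compute it, the tensor algebra can be done at $d=4$. We need only its part odd in $s$.

The graphs are generated by $S-4\Lambda\int\phi+S_{GF}+S_{gh}$, where the second term removes the part linear in the quantum field. Change variables to
$$v=e^{p\Phi}U,\qquad\chi=\frac{e^{p\Phi}-1}p+\frac q8e^{p\Phi}\operatorname{tr}U^2,$$
in terms of which $S$ does not contain $s$. With $T=(v^2)^\circ$, equation (2.2) gives
$$u=v+\frac s2(1-p\chi)T+\dots,\qquad\phi=\chi+\frac{sq}{24}(1-2p\chi)\operatorname{tr}v^3+\dots$$
The omitted terms are even in $s$, or of too high an order to enter at two loops.

The Jacobian is ultralocal, so it is trivial in this regularization and the sum of connected graphs is unchanged. The reducible graphs are built from one-loop tadpoles. In either set of variables, the tadpole of the traceless field vanishes by rotational invariance. The odd part of the scalar tadpole is proportional to $\langle T\rangle=0$. The change of variables therefore preserves the odd part of $\Gamma_2$.

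Let $\Pi$ be the identity on traceless symmetric tensors. The ghosts are massless, and
$$\langle vv\rangle=\frac{2\,\Pi}{k^2+x},\qquad\langle\chi\chi\rangle=-\frac1{2(k^2+y)},\qquad x=-2q\Lambda,\quad y=2(p-2)\Lambda .$$
Every odd figure-eight graph vanishes, because it contains a massless tadpole or the expectation value of a traceless tensor. Only sunset graphs with one odd and one even vertex remain.

The odd vertices, with $F=\partial\cdot v-\partial\chi$, are
$$S_{\rm odd}=\frac s2\int\left[F^\mu\partial^\nu T_{\mu\nu}+\frac x6\operatorname{tr}v^3\right],\qquad Q_{\rm odd}\,\xi=s\,\partial\cdot(v\,u_\xi)^\circ .\tag{6.3}$$
The three sunsets are evaluated in appendix A. Their contributions to $\mathcal D$ are
$$\begin{aligned}
\mathcal D_{vv\chi}&=s\left[\left(\tfrac p2-1\right)x^3-\tfrac38x^2y+\tfrac34(p-1)xy^2+\tfrac1{16}(4p-5)y^3\right],\\
\mathcal D_{vvv}&=s\left(\tfrac{57}{16}-\tfrac32q\right)x^3,\\
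\mathcal D_{gh}&=-\tfrac14s\,(p-q)\,x^3 .
\end{aligned}\tag{6.4}$$
Adding them and substituting for $x$ and $y$,
$$\boxed{\mathcal D(s)-\mathcal D(-s)=s\Lambda^3\left[q^3(20q-4p-41)-6q^2(p-2)-12q(p-1)(p-2)^2+(4p-5)(p-2)^3\right]}\tag{6.5}$$

For the densitized metric, $s=1$ and $q=1/p=1+4m$. The bracket is then $q^{-4}$ times a polynomial of degree eight in $q$, so it vanishes for at most eight weights.

The most familiar dual pair in four dimensions is $g_{\mu\nu}$ and $\sqrt g\,g^{\mu\nu}$, which has $p=q=1$. For this pair
$$\mathcal D[g_{\mu\nu}]-\mathcal D[\sqrt g\,g^{\mu\nu}]=-18\Lambda^3 .$$

It remains to examine the gauge (6.2). In appendix A.3 we show that in any gauge with $a=b$ the odd part of $\mathcal D$ is $s\Lambda^3$ times a polynomial of total degree at most four in $p$ and $q$. Its $p^4$ term is
$$s\Lambda^3\,\gamma^3\left(5-12\gamma+11\gamma^2-2\gamma^3\right)p^4 .\tag{6.6}$$
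Since $a_*>3$, we have $\gamma<0$ and this term is nonzero. No other monomial can cancel it on the curve $pq=1$.

Together with section 6.1, this shows that *in every gauge $(a,b)$, and for all but finitely many weights, the densitized metric and its dual have different effective actions at one or two loops*.

## 7 Discussion

The duality reverses the coefficient of $(u^2)^\circ$ in the parametrization. At one loop this term couples only to the traceless field equations, which explains why the duality appeared in all the calculations of [1, 2]. It becomes visible when the background is not Einstein, or when a second loop is present. Two dimensions are special. There $U^2$ is proportional to the identity, (2.2) is even in $s$, and the duality is exact.

Our results are compatible with the proof in [1] that dual variables have the same functional measure up to a constant. The effective action also depends on which variable couples to the source and enters the gauge condition, and dual variables are related nonlinearly. The differences we find vanish on shell, so they do not affect observables.

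The formula for $c_3$ is specific to four dimensions. At two loops we have computed only the duality-odd part of the leading pole, completely for $a=b=1$ and at leading order in $p$ for the other gauges with $a=b$. The even part and the simple pole remain to be found.

## Appendix A: Details of the two-loop calculation

### A.1 Vertices and integrals

With $\tilde g=e^U$ and its inverse $\tilde g^{\mu\nu}$, the action around flat space is
$$S=\int\left[2\Lambda e^{2\Phi}-e^\Phi\tilde R-\tfrac32e^\Phi\tilde g^{\mu\nu}\partial_\mu\Phi\partial_\nu\Phi\right],$$
$$\tilde R=-\partial_\mu\partial_\nu\tilde g^{\mu\nu}+\tfrac14\tilde g^{\mu\nu}\partial_\mu\tilde g^{\rho\sigma}\partial_\nu\tilde g_{\rho\sigma}-\tfrac12\tilde g^{\mu\nu}\partial_\mu\tilde g^{\rho\sigma}\partial_\rho\tilde g_{\sigma\nu}.$$
Substituting $U=v-p\chi v+\dots$ and $\Phi=\chi-\frac p2\chi^2-\frac q8\operatorname{tr}v^2+\dots$ gives
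$$S_{vvv}=\int\left[-\tfrac14v^{\mu\nu}\operatorname{tr}(\partial_\mu v\,\partial_\nu v)+\tfrac12v^{\mu\nu}\partial_\mu v^{\rho\sigma}\partial_\rho v_{\sigma\nu}-\tfrac q8(\partial\cdot v)\cdot\partial\operatorname{tr}v^2\right],$$
$$S_{vv\chi}=\int\left[\tfrac12\chi\,\partial_\mu\partial_\nu(v^2)^{\mu\nu}-\tfrac12\chi\,\partial_\mu v_{\rho\sigma}\partial^\rho v^{\sigma\mu}+p\,\partial^\mu v_{\mu\nu}\,\partial_\rho(\chi v^{\rho\nu})\right]+\dots$$
In the omitted terms the two fields $v$ are fully contracted with each other. These drop out below.

The gauge variations of $v$ and $\chi$ give the even ghost vertex linear in $v$:
$$(Q_{\rm even}\xi)_\mu=\partial^\nu\left[\xi\cdot\partial v_{\mu\nu}+\tfrac p2\theta v_{\mu\nu}+v_{\rho(\mu}\big(\partial_{\nu)}\xi^\rho-\partial^\rho\xi_{\nu)}\big)\right]-\tfrac q2\partial_\mu(v^{\rho\sigma}\partial_\rho\xi_\sigma).$$

A contraction with $\Pi$ is a sum over an orthonormal basis of traceless symmetric matrices. One has $\sum v^2=\frac94$ and, for traceless symmetric $\Omega$,
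$$\sum_{v_1,v_2}\operatorname{tr}(v_1v_2\Omega)\,v_1^{\mu\nu}v_2^{\rho\sigma}=\tfrac14\left(\delta^{\mu\rho}\Omega^{\nu\sigma}+\delta^{\mu\sigma}\Omega^{\nu\rho}+\delta^{\nu\rho}\Omega^{\mu\sigma}+\delta^{\nu\sigma}\Omega^{\mu\rho}-\delta^{\mu\nu}\Omega^{\rho\sigma}-\delta^{\rho\sigma}\Omega^{\mu\nu}\right).\tag{A.1}$$
In particular, this sum replaces $v_1v_2$ by $\Omega$, and $\operatorname{tr}(v_1v_2)$ by zero.

For $k_1+k_2+k_3=0$, let $[N]$ be the coefficient of $(16\pi^2\epsilon)^{-2}$ in the two-loop integral of $N/\prod_i(k_i^2+x_i)$. Put $\Sigma=x_1+x_2+x_3$. The one-loop tadpole has pole $-x_i/(16\pi^2\epsilon)$, and $[1]=-\Sigma/2$ (see [13]). Cancelling numerators against propagators gives
$$[k_1^2]=x_2x_3+\tfrac12x_1\Sigma,\qquad[k_1^4]=-\Sigma\left(x_2x_3+\tfrac12x_1^2\right),\qquad[k_1^2k_2^2]=-x_3(x_1^2+x_2^2)-\tfrac12x_1x_2\Sigma .$$
We abbreviate $G_{ij}=k_i(k_3k_3)^\circ k_j$.

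### A.2 The three sunsets

The bosonic graphs are $-\langle S_{\rm odd}S_{vv\chi}\rangle$ and $-\langle S_{\rm odd}S_{vvv}\rangle$.

**The $vv\chi$ graph.** Let $\chi$ carry $k_3$, so that the squared masses are $(x,x,y)$. The odd vertex is $-\frac s2\chi\operatorname{tr}(v_1v_2\Omega)$ with $\Omega=(k_3k_3)^\circ$. There are two Wick pairings, and the propagators supply the factor $2\cdot2\cdot(-\frac12)$. Using (A.1) and $G_{11}+G_{22}=G_{33}-2G_{12}$,
$$\mathcal D_{vv\chi}=-2s\left[\tfrac12(p-1)G_{33}+\left(\tfrac12-p\right)G_{12}\right].$$
Here $G_{33}=\frac34k_3^4$ and $G_{12}=\frac18k_3^2(k_1^2+k_2^2+k_3^2)-\frac14(k_1^2-k_2^2)^2$. Their double poles are
$$[G_{33}]=-\tfrac34\left(2x^3+x^2y+xy^2+\tfrac12y^3\right),\qquad[G_{12}]=-\tfrac12x^3-\tfrac38x^2y-\tfrac1{16}y^3 .$$
This gives the first line of (6.4).

**The $vvv$ graph.** All squared masses equal $x$. The odd vertex is $\frac s2\operatorname{tr}(v_1v_2\Omega)$, with $\Omega=(v_3k_3\,k_3)^\circ+\frac x6v_3$. Thus $\mathcal D_{vvv}=-4s[N_1+N_2+N_3]$, where $N_i$ is the contraction of $\operatorname{tr}(v_1v_2\Omega)$ with the $i$-th term of $S_{vvv}$, summed over the six pairings.

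Apply (A.1), sum over $v_3$, and use the symmetry $k_1\leftrightarrow k_2$ of the integral. The result is
$$N_1=G_{23}=-\tfrac38k_3^4,\qquad N_3=-\tfrac q2G_{11},$$
$$N_2=\sum_{v_3}\left(k_1v_3\Omega k_1+\tfrac18k_3^2\operatorname{tr}(\Omega v_3)\right)=(k_1\!\cdot k_3)^2+\tfrac5{16}k_1^2k_3^2+\tfrac9{32}k_3^4+\tfrac3{16}x(2k_1^2+k_3^2).$$
In units of $x^3$,
$$[xk_i^2]=\tfrac52,\qquad[k_i^4]=-\tfrac92,\qquad[k_1^2k_3^2]=-\tfrac72,\qquad[(k_1\!\cdot k_3)^2]=-\tfrac{13}8 .$$
Hence $[N_1]=\frac{27}{16}$, $[N_2]=-\frac{165}{64}$ and $[N_3]=\frac38q$. This gives the second line of (6.4).

**The ghost graph.** This is $\langle\operatorname{Tr}(\partial^{-2}Q_{\rm odd}\,\partial^{-2}Q_{\rm even})\rangle$. Let the ghost enter $Q_{\rm even}$ with momentum $k$ and polarization $\xi$, and leave with $k'$ and $\xi'$.

Up to a common sign, the odd vertex is $2s\operatorname{tr}\big(v(\xi'k')^\circ(\xi k)^\circ\big)$ and the even one has the form $\operatorname{tr}(vX)$. Then $\mathcal D_{gh}=4s[N_{gh}]$, with
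$$N_{gh}=\sum_{\xi,\xi'}\operatorname{tr}\big(X^\circ(\xi'k')^\circ(\xi k)^\circ\big).$$
Put $G=(k\cdot k')^2-\frac14k^2k'^2$, and note that $\sum_{\xi}\big((\xi k)^\circ\big)^2$ equals $kk$ up to a multiple of the identity. The four terms of $Q_{\rm even}$ then contribute $\frac34k'^2\,k\cdot k'-G$, $\frac p2G$, $G$ and $-\frac q2G$. Thus
$$N_{gh}=\tfrac34k'^2\,k\cdot k'+\tfrac12(p-q)G .$$
Terms containing $k^2$ or $k'^2$ are scaleless, and $[G]=-x^3/8$. This gives the third line of (6.4).

**A check.** By gauge invariance, the joint effect of the vertices $F\cdot\partial T$ and $Q_{\rm odd}$ equals
$$\Big\langle\int(y\,\chi\,\partial\cdot\xi-x\,v^{\mu\nu}\partial_\mu\xi_\nu)\Big\rangle,\qquad\xi=\tfrac s2Q^{-1}\partial\cdot T .$$
Agreement of the two forms requires a relation among the three numerators. The bosonic sunsets, with squared masses $(x,x,0)$ and without the $\operatorname{tr}v^3$ vertex, must add up to $-4s[N_{gh}]$ evaluated with squared mass $x$ on the line $k'$. Both sides equal $\frac12s(p-q+3)x^3$.

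### A.3 The gauges $a=b$

In these gauges $v$ and $\chi$ do not mix, so the reduction to three sunsets is unchanged. So is the odd $vv\chi$ vertex. The double pole is cubic in $x$ and $y$, and the even vertex supplies at most one further power of $p$ or $q$. The total degree is therefore at most four, and the $p^4$ term comes from $p\,y^3$. We may compute it at $q=0$, where
$$\langle\chi\chi\rangle=-\frac{\gamma}{2(k^2+\gamma y)},\qquad\langle vv\rangle=\frac{2\mathcal P}{k^2},\qquad\mathcal P=\Pi+(a-1)\Pi_1+(a\gamma-1)\Pi_0 .$$
Here $\Pi_1$ and $\Pi_0$ project traceless tensors on spin one and spin zero.

The $p$-dependent vertex is $-pH(v,\chi v)$. Write $H$ as the inverse propagator minus the gauge-fixing term. The inverse propagator gives a scaleless integral, which leaves the vertex $(p/a)\,\chi\,k_1v_1v_2k_1$.

Let $n$ and $n'$ be the unit vectors along $k_2+k_3$ and $k_2$. Define
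$$c=n\cdot n',\qquad\Omega=(k_3k_3)^\circ,\qquad Y_\mu=(n\,e_\mu)^\circ,\qquad Z_\mu=Y_\mu+(\gamma-1)n_\mu(nn)^\circ,$$
where $e_\mu$ is an orthonormal basis. Since $\mathcal P(n)Y_\mu=aZ_\mu$, the loop of $v$ has the integrand $k_2^{-2}\sum_\mu\operatorname{tr}\big(Z_\mu\Omega\,\mathcal P(n')Y_\mu\big)$.

Put $I_1=n\Omega n$, $I_2=c\,n\Omega n'$ and $I_3=n'\Omega n'$. The three projectors contribute to the trace as follows:
$$\begin{aligned}
\Pi&:\quad\tfrac12(1+\gamma)I_1,\\
\Pi_1&:\quad\left(\tfrac14+(\gamma-1)c^2\right)I_1+I_2+\tfrac18(2+\gamma)I_3-2\Theta,\\
\Pi_0&:\quad\tfrac13(4\Theta-I_2-\zeta I_1),
\end{aligned}$$
where
$$\zeta=(\gamma-1)\left(c^2-\tfrac14\right)-\tfrac14,\qquad\Theta=\left(\zeta+\tfrac12\right)I_2+\left(\tfrac12c^2-\tfrac14\gamma\left(c^2-\tfrac14\right)\right)I_3 .$$

The loop is infrared finite. Its pole is the angular average of the term of order $k_2^{-2}$ in these expressions. With $k_\perp=k_3-(n'\cdot k_3)n'$,
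$$n=n'+\frac{k_\perp}{|k_2|}-\frac{(n'\cdot k_3)k_\perp+\frac12k_\perp^2n'}{k_2^2}+\dots$$
In units of $k_3^4$, the averages for $I_1,I_2,I_3$ are $\frac14,-\frac1{16},0$, and each additional factor $c^2$ adds $\frac1{16}$. In particular $\Theta$ averages to zero. The loop therefore has the pole of a scalar bubble multiplied by $\mathcal Nk_3^4$, where
$$\mathcal N=\frac{1+\gamma}8+\frac{5(a-1)(\gamma-1)}{16}+\frac{(a\gamma-1)(3-2\gamma)}{24}=\frac{5-12\gamma+11\gamma^2-2\gamma^3}{8\gamma}.$$
In the last step we used $a=3-2/\gamma$.

With squared masses $(0,0,\gamma y)$, the graph contributes $-2s\gamma p\,\mathcal N[k_3^4]=s\gamma^4\mathcal N\,p\,y^3$. This proves (6.6). At $\gamma=1$ it agrees with (6.4).

## Appendix B: Comparison with earlier calculations

**Maximally symmetric backgrounds.** For $\Lambda=0$ one has $E_4=R^2/6$ and $e=-R/4$. The coefficient $C_1$ of [1] is then given by
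$$17280\pi^2C_1=-571-270\,c_1+\tfrac{135}2c_2 .$$
At $a=b=0$, equation (4.3) gives $884$ for the linear split and $-691$ for the exponential one. At $a=b=1$ it gives $419$ and $-751$. For $b\to\pm\infty$ it gives $1724-540a+405a^2$ and $-571$. These values agree with the general formulas of [1].

**Densitized metrics in a general gauge.** The gauge parameters $\alpha,\gamma$ of [5] are our $A,\gamma$, and their $f_1$ is our $M$. Their cases $(f_3,f_5)=(1,0)$ and $(-1,1)$ correspond to $s=1$ and $s=-1$, with $r=s/f_1$. In both cases (5.1) reproduces, term by term, the coefficient of $R_{\mu\nu}R^{\mu\nu}$ in their equation (21).

**The unique effective action.** At one loop, Vilkovisky's effective action equals the ordinary one in the gauge $a=0$, $b=1$, computed in normal coordinates of the DeWitt metric [9, 10]. Near $U=0$ this metric is $e^{2\Phi}(\operatorname{tr}dU^2-4\,d\Phi^2)$. Its geodesics give $s=0$ and $r=p=q=1$, a point outside the family (2.2). Our formulas yield $c_1=-2$, $c_2=12$ and $c_3=\frac{121}{30}$, that is
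$$\mathcal B=\tfrac{53}{45}R_{\mu\nu\rho\sigma}^2-\tfrac{61}{90}R_{\mu\nu}^2+\tfrac{25}{36}R^2-8\Lambda R+12\Lambda^2 .$$
This is the known result [10, 14], allowing for the opposite sign convention for $\Lambda$ in [14].

## References

1. N. Ohta, R. Percacci and A. D. Pereira, JHEP 06 (2016) 115, arXiv:1605.00454.
2. N. Ohta, R. Percacci and A. D. Pereira, Eur. Phys. J. C 77 (2017) 611, arXiv:1610.07991; Phys. Rev. D 97 (2018) 104039, arXiv:1804.01608.
3. G. 't Hooft and M. Veltman, Ann. Inst. H. Poincaré A 20 (1974) 69.
4. R. E. Kallosh, O. V. Tarasov and I. V. Tyutin, Nucl. Phys. B 137 (1978) 145.
5. M. Yu. Kalmykov, K. A. Kazakov, P. I. Pronin and K. V. Stepanyantz, Class. Quant. Grav. 15 (1998) 3777, hep-th/9809169.
6. J. D. Gonçalves, T. de Paula Netto and I. L. Shapiro, Phys. Rev. D 97 (2018) 026015, arXiv:1712.03338.
7. J. Frenkel and S. Martins-Filho, arXiv:2603.23332.
8. K. Falls, R. Ferrero and G. Oglialoro, arXiv:2607.06657.
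9. E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B 234 (1984) 472; Nucl. Phys. B 234 (1984) 509.
10. A. O. Barvinsky and G. A. Vilkovisky, Phys. Rept. 119 (1985) 1.
11. H. Gies, B. Knorr and S. Lippoldt, Phys. Rev. D 92 (2015) 084020, arXiv:1507.08859.
12. S. M. Christensen and M. J. Duff, Nucl. Phys. B 170 (1980) 480.
13. C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B 387 (1992) 373.
14. B. L. Giacchini, T. de Paula Netto and I. L. Shapiro, arXiv:2006.04217.
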